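# Sums of three palindromes with one very short summand

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every base $g\ge3$, we prove that every integer $N\ge16$ is a sum of three palindromes, one of which has only $O(\log\log N\cdot\log\log\log N)$ digits. This is best possible up to the factor $\log\log\log N$. We also prove that $N$ has at least $N^{1/2-o(1)}$ representations as a sum of three palindromes, where the exponent $1/2$ is optimal. Finally, we show that the number of sums of two palindromes up to $X$ has order exactly $X/\sqrt{\log X}$.

## 1. Introduction

Fix a base $g\ge2$. A *palindrome* is a nonnegative integer whose base-$g$ digits read the same in both directions. All constants, explicit or implied, depend only on $g$.

### Previous results

Banks [1] proved that every natural number is a sum of 49 decimal palindromes. Cilleruelo, Luca and Baxter [3] reduced 49 to 3 in every base $g\ge5$. Rajasekaran, Shallit and Smith [5] showed that three palindromes suffice for $g=3,4$, and four for $g=2$. These numbers of summands are optimal. The three-term constructions in [3, 5] use summands whose lengths are within $O(1)$ of the length of $N$.

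Let $S(X)$ count the integers up to $X$ that are sums of two palindromes. The best previous bounds known to me are
$$Xe^{-c\sqrt{\log X}}\ \le\ S(X)\ \le\ X(\log X)^{-1/4+o(1)}.$$
The lower bound is from [3]. The upper bound is due to Zakharov [6], who posed the problem of closing the gap.

### New results

Put $\mathcal L=\log\log N\cdot\log\log\log N$.

**Theorem 1.** *There is a constant $C$ with the following property. Let $N$ be sufficiently large, and odd if $g=2$. Let $m$ be any odd integer with*
$$C\mathcal L\le m\le\log_gN-C\mathcal L .$$
*Then there are at least $g^{m/2-C\mathcal L}$ palindromes $r$ with exactly $m$ digits such that $N-r$ is a sum of two positive palindromes.*

The parity condition for $g=2$ is necessary, since positive binary palindromes are odd.

**Corollary 2.** *Let $g\ge3$, for example $g=10$. There is a constant $C'$ such that, for every integer $N\ge16$:*

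*(a) $N=p+q+r$ for some palindromes $p,q,r$ with $r\le(\log N)^{C'\log\log\log N}$;*

*(b) $N$ has at least $\sqrt N\,(\log N)^{-C'\log\log\log N}$ representations as a sum of three palindromes.*

*For $g=2$, both statements hold for all sufficiently large odd $N$.*

To deduce this, take the smallest and the largest admissible $m$ in Theorem 1. For $g\ge3$, the finitely many remaining $N$ are covered by [3, 5] after enlarging $C'$. In the terminology of Cilleruelo [2], part (a) implies that for $g\ge3$ the palindromes are an asymptotic basis of order $2+\varepsilon$ for every $\varepsilon>0$.

**Theorem 3.** *For every $g\ge2$ we have $S(X)\asymp X/\sqrt{\log X}$.*

Both parts of Corollary 2 are close to optimal. There are $O(\sqrt Y)$ palindromes up to $Y\ge1$. By Theorem 3, only $O(X\sqrt{Y/\log X})$ integers $N\le X$ have a three-term representation with a summand at most $Y$. Thus, for almost all $N$, the shortest summand must have $\gg\log\log N$ digits. I do not know whether the extra factor $\log\log\log N$ can be removed. Also, the mean number of representations of $N\le X$ is $O(\sqrt X)$, so the exponent $1/2$ in (b) cannot be increased.

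### Method

As in [3, 5], we read the addition from both ends at once. We take $p$ and $q$ with lengths differing by $d\asymp\log\log N$. Apart from rare exceptions, $d$ consecutive digits of $q$ then determine the carries. The digit equations become a reversible shift register whose input is the digits of $r$. Reversibility shows that many states reach the middle of $N$ with no input at all. We then show that a palindromic input of length $O(d\log d)$ can steer the register into one of those states.

The only outside result needed for Theorems 1 and 3 is the **Plünnecke–Ruzsa inequality** (see [4, Theorem 1.2]). If $B,\Gamma$ are finite nonempty subsets of an abelian group and $|B+\Gamma|\le\alpha|B|$, then $|k\Gamma-l\Gamma|\le\alpha^{k+l}|B|$ for all $k,l\ge1$. Here $k\Gamma$ is the $k$-fold sumset.

Digit positions are numbered from $0$, starting with the least significant digit. A *word* may have leading zeros. We write $[\mathcal E]$ for $1$ if $\mathcal E$ holds and $0$ otherwise.

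## 2. Proof of Theorem 3

Let $\mathcal P_n$ be the set of positive $n$-digit palindromes, so $|\mathcal P_n|\asymp g^{n/2}$.

**Lower bound.** Take $n$ maximal with $2g^n\le X$, and $d$ minimal with $g^{d-1}\ge8n$. Let $\mathcal P'$ consist of those $p\in\mathcal P_n$ that do not contain $d-1$ consecutive zeros.

For a random $p\in\mathcal P_n$, a window of $d-1$ positions within one half of $p$ vanishes with probability at most $g^{-(d-1)}$. There are at most $d$ other windows, and each vanishes with probability at most $g^{-(d-1)/2}$. Hence $|\mathcal P'|\ge|\mathcal P_n|/2$ for large $n$.

We claim that addition is injective on $\mathcal P'\times\mathcal P_{n-d}$. Suppose that $p+q=p'+q'$ with $p>p'$. Let $g^k$ be the largest power of $g$ dividing $p-p'=q'-q$. By symmetry, $q$ and $q'$ agree in their top $k$ digits, so $q'-q<g^{n-d-k}$. Likewise, the highest position where $p$ and $p'$ differ is $n-1-k$. Therefore
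$$p\bmod g^{n-1-k}<p-p'<g^{n-d-k}.$$
So $p$ has $d-1$ consecutive zeros, a contradiction. It follows that $S(X)\gg g^{n-d/2}\gg X/\sqrt{\log X}$.

**Upper bound.** We use Zakharov's digit exchange [6]. The gain comes from noting that it applies at a given position with probability $\gg g^{-d}$.

Let $n$ be large and $1\le d\le\log_gn$. Choose $(p,q)\in\mathcal P_n\times\mathcal P_{n-d}$ uniformly. Call $k\in[1,n/4]$ *movable* if
$$p_k,\,p_{k+d+1}\ge1,\qquad p_{k+1}=\dots=p_{k+d}=0,\qquad q_k,\,q_{k+1}\le g-2 .$$
For such $k$, lower $p_k$ and $p_{k+d+1}$ by one, replace the $d$ zeros by $g-1$, and raise $q_k$ and $q_{k+1}$ by one. Do the same in the mirror positions. This transfers $(1+g)(g^k+g^{n-d-2-k})$ from $p$ to $q$. So if $Z$ indices are movable, then $p+q$ has at least $Z$ representations in $\mathcal P_n\times\mathcal P_{n-d}$.

We have $\mu:=\mathbb EZ=\lfloor n/4\rfloor(1-1/g)^4g^{-d}$. The events that $k$ and $k'$ are movable are disjoint if $1\le|k-k'|\le d$, and independent if $|k-k'|\ge d+2$. Hence $\operatorname{Var}Z\le3\mu$, and $\Pr(Z<\mu/2)\le12/\mu$. The size of a sumset is the sum, over all pairs, of the reciprocal of the number of representations of their sum. Thus
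$$|\mathcal P_n+\mathcal P_{n-d}|\le\frac{14}{\mu}|\mathcal P_n||\mathcal P_{n-d}|\ll\frac{g^{n+d/2}}n .$$

For $d>\log_gn$, use the trivial bound $O(g^{n-d/2})$. For $d=0$, the columnwise sums form a symmetric word, so there are at most $(2g-1)^{\lceil n/2\rceil}\ll g^n/\sqrt n$ sums. The total over all $d$ is $O(g^n/\sqrt n)$. Summing over $n\le\log_gX+1$, and adding the $O(\sqrt X)$ sums with a zero summand, proves the theorem. ∎

## 3. The digit equations

In Sections 3–5, $d$ is a large multiple of $8$, and
$$G=g^d,\qquad K=g^{d/2},\qquad M=g^2-1 .$$
The integer $n$ satisfies $n\ge10d$ and $n^2\le K$, and $u=\lfloor n/2\rfloor$. We fix an arbitrary positive integer $A$, with digits $A_k$. All estimates are uniform in $A$ and $n$, and $o(1)$ refers to $d\to\infty$.

Identify $\Omega=\{0,\dots,G-1\}$ with $\mathbb Z/G\mathbb Z$ and with the words of length $d$. Write $x^*$ for the reversal of $x\in\Omega$.

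We seek palindromes $p,q$ of lengths $n$ and $n-d$ with $p+q+\sum_{k<u}r_kg^k=A$. For $0\le k<u$, columns $k$ and $n-1-k$ of this addition read
$$p_k+q_k+r_k+c_k=A_k+gc_{k+1},\tag{1}$$
$$p_k+q_{k-d}+b_{k+1}=A_{n-1-k}+gb_k,\tag{2}$$
where $q_k=0$ for $k<0$.

A *time* is an integer $i\in[d,u]$. The *state* at time $i$ is $x=\sum_{l<d}q_{i-d+l}\,g^l\in\Omega$. Put
$$L_i=\sum_{l<d}A_{i-d+l}\,g^l,\qquad H_i=\sum_{l<d}A_{n-i-d+l}\,g^l .$$
The *standard carries* of $x$ at time $i$ are $c_i=[x>L_i]$ and $b_i=[x^*>H_i]$.

A *path* from $(i,x)$ to $(j,y)$ with *input* digits $(r_i,\dots,r_{j-1})$ is a solution of (1) and (2) for $i\le k<j$, in digits $p_k,q_k$ and integers $c_k,b_k$, such that:

- the states at times $i$ and $j$ are $x$ and $y$;
- the carries at these two times are standard.

Paths can be concatenated.

Let $x,z$ be the states at times $i,i+d$, and put $P=\sum_{l<d}p_{i+l}g^l$ and $R=\sum_{l<d}r_{i+l}g^l$. On eliminating the intermediate carries, equations (1) and (2) for $i\le k<i+d$ are equivalent to
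$$P+z+R+c_i=L_{i+d}+Gc_{i+d},\qquad P^*+x^*+b_{i+d}=H_i+Gb_i .\tag{3}$$
We call such a block of input simply $R$.

**Lemma 4.** *For $d\le i<u$ there is a permutation $f_i$ of $\Omega$ such that, for all but at most $2g$ states $x$, there is a path from $(i,x)$ to $(i+1,f_i(x))$ with input $0$.*

*Proof.* Write $x=gw+q_{i-d}$, and let $\tilde w$ be the reversal of $w$ as a word of length $d-1$. Put
$$L=\lfloor L_i/g\rfloor=L_{i+1}\bmod g^{d-1},\qquad H=H_i\bmod g^{d-1}=\lfloor H_{i+1}/g\rfloor .$$
Set $c_i=[w>L]$ and $b_{i+1}=[\tilde w>H]$. Determine $p_i$ from (2) modulo $g$, and then $q_i$ from (1) modulo $g$. Define $f_i(x)=y=w+g^{d-1}q_i$. For fixed $w$, the map $q_{i-d}\mapsto q_i$ is a bijection, so $f_i$ is a permutation.

The equations hold exactly with
$$c_{i+1}=[q_i+c_i>A_i]=[y>L_{i+1}],\qquad b_i=[q_{i-d}+b_{i+1}>A_{n-1-i}]=[x^*>H_i].$$
The other two carries are also standard unless $w=L$ or $\tilde w=H$. This excludes at most $2g$ states. ∎

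We call $F_{i,j}=f_{j-1}\circ\dots\circ f_i$ the *free evolution*. It is realised by a zero-input path for all but at most $2g(j-i)$ states.

**Lemma 5.** *There is a set of at least $K-g$ states at time $u$, called closing states, with the following property. Suppose (1) and (2) hold for $0\le k<u$, with*
$$q_k=0\ \ (k<0),\qquad p_0q_0\ne0,\qquad c_0=0,\qquad b_0=\lfloor A/g^n\rfloor .\tag{4}$$
*Suppose also that the state at time $u$ is closing and that $c_u,b_u$ are standard. Then $A-\sum_{k<u}r_kg^k$ is a sum of two positive palindromes.*

*Proof.* Require $q_k=q_{n-d-1-k}$ whenever both indices lie in $[u-d,u)$. At least $K$ states $x$ satisfy this. Two indices below $u$ with sum $n-d-1$ necessarily lie in that interval. Hence $q_0,\dots,q_{u-1}$ extend to a palindrome $q$ of length $n-d$. Its digits in positions $n-u-d,\dots,n-u-1$ form $x^*$.

If $n$ is even, then $x^*=x$ and $H_u=L_u$, so $b_u=c_u$.

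If $n$ is odd, discard the at most $g$ states with $q_k=A_k$ for all $u-d<k<u$. For the remaining states, $b_u=[q_u+c_u>A_u]$. So some middle digit $p_u$ satisfies $p_u+q_u+c_u=A_u+gb_u$.

In both cases, let $p$ be the resulting palindrome of length $n$. All the columns of the addition $p+q+\sum r_kg^k=A$ are then correct. ∎

Call a state at time $i$ *accepting* if a zero-input path leads from it to a closing state at time $u$. Since $n^2\le K$, Lemmas 4 and 5 show that
$$\text{at every time there are at least }K-g-gn\ge 3K/4\text{ accepting states.}\tag{5}$$

Paths obey a congruence modulo $M$. With $c_i,b_i$ the standard carries of $x$, define
$$\chi_i(x)=g^i(x-c_i-gb_i)-\sum_{k<i}(A_k-A_{n-1-k})g^k\pmod M .$$
Then every path from $(i,x)$ to $(j,y)$ satisfies
$$\chi_j(y)\equiv\chi_i(x)-\sum_{i\le k<j}r_kg^k\pmod M .\tag{6}$$
To see this, put $\Xi_k=\sum_{l=k-d}^{k-1}q_lg^l-c_kg^k-b_kg^{k+1}$. Since $g^2\equiv1$ and $d$ is even, subtracting (2) from (1) gives $\Xi_{k+1}-\Xi_k\equiv(A_k-A_{n-1-k}-r_k)g^k$. Now sum over $k$.

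## 4. The effect of one block of input

For $x,y\in\Omega$, write $x\approx y$ if $x-y$ is congruent modulo $G$ to a sum of $O(1)$ terms $\pm g^k$. As with $O$-notation, the constant may grow from one use to the next. We only ever chain a bounded number of these relations. For each $x$ there are $d^{O(1)}$ elements $y\approx x$.

Reversal respects $\approx$. Indeed, adding $g^k$ modulo $G$ turns a run of digits $g-1$ into zeros and raises at most one digit by one. This changes the reversal by at most three signed powers of $g$.

With arithmetic modulo $G$, define the permutation
$$\varphi_i(x)=L_{i+d}-(H_i-x^*)^* .$$
Both $\varphi_i$ and its inverse respect $\approx$. Any solution of (3) modulo $G$ with bounded carries satisfies
$$z+R\approx\varphi_i(x).\tag{7}$$

Put $h=d/2+\lceil\sqrt d\,\rceil$. A state $x$ at time $i$ is

- *forward regular* if $H_i-x^*\not\equiv0\pmod{g^h}$;
- *backward regular* if $L_i-x\not\equiv0,1\pmod{g^h}$.

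These conditions fail for proportions $g^{-h}$ and $2g^{-h}$ of the states, respectively.

**Lemma 6.** *Let $d\le i\le u-2d$, $\varphi=\varphi_i$ and $\psi=\varphi_{i+d}^{-1}$. There is a set $E\subset\Omega$ with $|E|\le d^{O(1)}g^h$ such that the following holds for every $R\in\Omega$. Say that $x$ and $y$ are joined if there is a path from $(i,x)$ to $(i+2d,y)$ with input blocks $(R,0)$, and $\varphi(x)-R\approx\psi(y)$.*

*(a) If $x$ is forward regular at time $i$ and $\varphi(x)-R\notin E$, then $x$ is joined to some $y$.*

*(b) If $y$ is backward regular at time $i+2d$ and $\psi(y)+R\notin E$, then some $x$ is joined to $y$.*

*Proof.* Write $L,L',L''$ for $L_i,L_{i+d},L_{i+2d}$, and similarly for $H$ and the carries. By (3), we must solve
$$\begin{aligned}
&\text{(I)}&P^*+x^*+b'&=H+Gb,&\qquad&\text{(II)}&P+z+R+c&=L'+Gc',\\
&\text{(III)}&(P')^*+z^*+b''&=H'+Gb',&&\text{(IV)}&P'+y+c'&=L''+Gc''.
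\end{aligned}$$
Here $P,P',z\in\Omega$, the carries $c,b$ are standard for $x$, and $c'',b''$ are standard for $y$.

Let $W$ be the set of residues modulo $G$ that are congruent to $0$ or $1$ modulo $g^h$, or that have a representative of absolute value at most $g^h$. Then $|W|\ll g^h$. We make several assumptions that certain residues avoid $W$, and justify them at the end.

(a) For each $b'\in\{0,1\}$, determine $P$ and $z$ from (I) and (II) modulo $G$. By forward regularity, the two values of $P^*$ have the same top $d-h$ digits. Thus the two values of $z$ have the same lowest $d-h$ digits, and the two values of $z^*$ differ by less than $g^h$.

Assume $H'-z^*\notin W$ for both candidates. Then $[z^*>H']$ has the same value for both, and we choose this value as $b'$. Since $x^*\ne H$, equation (I) holds with the standard $b$. Equation (II) holds with some $c'\in\{0,1,2\}$.

Our assumption also makes $z$ forward regular at time $i+d$. So the same argument solves (III) and (IV) with $b''$ standard, assuming $H''-y^*\notin W$ for both candidates $y$. If also $L''-y\notin W$, the carry in (IV) is $c''=[y>L'']$, as required.

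(b) For each $c'\in\{0,1,2\}$, backward regularity shows that (IV) has a solution $P'\in\Omega$, and that the three solutions have the same top $d-h$ digits. Determine $z$ from (III) modulo $G$. The three values of $z$ also have the same top $d-h$ digits.

Assume $L'-z-R\notin W$ for all three. Then $\lceil(z+R-L')/G\rceil\in\{0,1,2\}$ has the same value for all three, and we choose it as $c'$. Equation (III) holds with some $b'\in\{0,1\}$.

Now $L'+Gc'-z-R$ lies in $\Omega$ and is not $0$ or $1$ modulo $g^h$. Hence (II) has a solution $P\in\Omega$ for each $c\in\{0,1\}$. Equation (I), taken modulo $G$, gives two values of $x$ with the same top $d-h$ digits. Assume $L-x\notin W$ and $H-x^*\notin W$ for both. Choose $c$ to be the common value of $[x>L]$. The carry in (I) is then $b=[x^*>H]$.

It remains to justify the assumptions. By (7), all candidates in (a) satisfy $z\approx\psi(y)\approx\varphi(x)-R$. All candidates in (b) satisfy $z+R\approx\varphi(x)\approx\psi(y)+R$. So an assumption can fail only if $\varphi(x)-R$ in case (a), or $\psi(y)+R$ in case (b), is $\approx$ to an element of a fixed set of size $O(|W|)$. This set does not depend on $x$, $y$ or $R$. Let $E$ be its $\approx$-neighbourhood. ∎

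## 5. Steering with a palindromic input

Fix an odd integer $m$ and write $\bar\imath=m+d-i$. A *level* is an integer $i$ such that $i$ and $\bar\imath$ are both times. A *pair at level $i$* is an element $(x,y)\in\Omega^2$, where $x$ is regarded as a state at time $i$ and $y$ as a state at time $\bar\imath$. Its *charge* is $\chi_i(x)+\chi_{\bar\imath}(y)\bmod M$. The *density* of a set $B$ of pairs is $|B|/G^2$.

Let $j\ge i+d$. A pair $(x^+,y^+)$ at level $j$ is a *successor* of $(x,y)$ if, for some word $w$ of length $j-i-d$ with reversal $\tilde w$, there are paths
$$(i,x)\to(j,x^+)\ \text{ with input }(w,0^d),\qquad(\bar\jmath,y^+)\to(\bar\imath,y)\ \text{ with input }(\tilde w,0^d).$$
The positions of $w$ and $\tilde w$ correspond under $k\mapsto m-1-k$. A successor of a successor is a successor. Since $m$ is odd, $g^k\equiv g^{m-1-k}\pmod M$. By (6), a successor therefore has the same charge as the original pair.

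We shall use one identity twice. For a word $R$ of length $e$, let $v(R)=(-R,\ \text{reversal of }R)\in\mathbb Z^2$. If $a<g^{e-1}$ has reversal $\tilde a$ as a word of length $e-1$, then $v(a)=(-a,g\tilde a)$ and $v(ga)=(-ga,\tilde a)$. Therefore
$$g\,v(ga)-v(a)=(-Ma,0),\qquad g\,v(a)-v(ga)=(0,M\tilde a).\tag{8}$$

### 5.1 Growth of sparse sets

**Lemma 7.** *Let $\theta=1/(2g+2)$. If a set $B$ of pairs at level $i$ has density $\delta\ge6g^{-h}$, then its successors at level $i+2d$ have density at least $d^{-O(1)}\delta^{1-\theta}$.*

*Proof.* At least half of the pairs $(x,y)\in B$ have $x$ forward regular and $y$ backward regular. Apply Lemma 6 at times $i$ and $\bar\imath-2d$, obtaining $\varphi,\psi,E$ and $\varphi',\psi',E'$. Let $B_0$ be the set of points $(\varphi(x),\psi'(y))$ arising from these regular pairs. Put
$$\Gamma=\{(-R,R^*):R\in\Omega\}\subset(\mathbb Z/G\mathbb Z)^2 .$$

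Since $M$ is invertible modulo $G$, identity (8) with $e=d$ gives $|(2g)\Gamma-2\Gamma|\ge G^2/g^2$. The Plünnecke–Ruzsa inequality now yields
$$|B_0+\Gamma|\gg\delta^{1-\theta}G^2\ge g^{-h+\theta h}G^2 .$$

At most $d^{O(1)}g^{h-d}G^2$ points have first coordinate in $E$ or second coordinate in $E'$. This is $o(|B_0+\Gamma|)$, because $2h-d=O(\sqrt d)$. By Lemma 6, each remaining point of $B_0+\Gamma$ gives a successor $(x^+,y^+)$, and is coordinatewise $\approx$ to $(\psi(x^+),\varphi'(y^+))$. Each successor therefore arises from at most $d^{O(1)}$ points. ∎

### 5.2 Growth of dense sets

Put $\lambda=d/8$ and $\epsilon=g^{-\lambda}$. Split each $x\in\Omega$ into eight pieces $x[0],\dots,x[7]$ of $\lambda$ digits, lowest first. Call $x[0]$ and $x[7]$ its *ends*. A state $x$ at time $t$ is *safe* if
$$x[7]\notin\{0,g^\lambda-1\},\qquad|x[7]-L_t[7]|\ge2,\qquad x^*[7]\ne H_t[7].$$
Safety depends only on the ends, and it fails for a proportion $O(\epsilon)$ of the states. We record two consequences of the definition.

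**(S1)** The standard carries of a safe state depend only on its ends. For fixed safe ends, we thus have $\chi_t(x)\equiv g^tx+\text{const}$. If every piece except $x[1]$ is fixed and $x[1]$ is uniform, then $\chi_t(x)$ is within $O(\epsilon)$ of uniform. In particular, at any level, the pairs of a given charge have density $1/M+O(\epsilon)$.

**(S2)** If $x$ is safe and $R[0]=R[7]=0$, then the integers $x\pm R$ lie in $\Omega$ and have the same standard carries as $x$.

**Lemma 8.** *There is $\eta=\eta(g)>0$ with the following property. Let $B$ be a set of pairs at level $i$, all of the same charge $\kappa$, whose density $\delta$ satisfies $\sqrt\epsilon\le\delta\le3/(4M)$. Then the set $B^+$ of its successors at level $j=i+5d/2$ satisfies $|B^+|\ge(1+\eta)|B|$.*

*Proof.* Suppose that $|B^+|<(1+\eta)|B|$. The implied constants below are independent of $\eta$, and we take $d$ large enough that $\epsilon\le\eta\delta$.

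Identify the pairs at all levels in $[i,j]$ by free evolution, run forward on the first coordinate and backward on the second. These identifications are bijections. Outside $O(dG)$ pairs, they are realised by zero-input paths and preserve charge. Write $B_t,B_t^+\subset\Omega^2\subset\mathbb Z^2$ for the copies of $B,B^+$ at level $t$. We use the two levels $t_1=i+d$ and $t_2=i+3d/2$.

*Step 1: $B$ is almost invariant under certain translations.* Let $t\in\{t_1,t_2\}$, and let $v=(-R,R^*)$ with $R[0]=R[7]=0$. Let $X$ and $Y$ be safe at times $t$ and $\bar t$.

By (3) and (S2), a zero-input path of length at least $d$ ending at $(t,X)$ can be changed into a path ending at $(t,X-R)$ whose last input block is $R$. Likewise, one ending at $(\bar t,Y+R^*)$ can be changed into a path ending at $(\bar t,Y)$ whose last input block is $R^*$. These two blocks occupy mirror positions.

Hence all but $O(\epsilon G^2)$ points of $B_t+v$ lie in $B_t^+$. Applying this also with $v=0$, we obtain
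$$|(B_t+v)\,\triangle\,B_t|\ll\eta|B|.\tag{9}$$
By the triangle inequality, (9) also holds for any sum of $O(1)$ such vectors and their negatives.

We claim that this covers every vector
$$v=g^\lambda(a,b),\qquad|a|,|b|<g^{6\lambda},\qquad b\equiv-ga\pmod M.\tag{10}$$
Work with words of the even length $e=6\lambda$. Adding fewer than $M$ copies of $v(1)=(-1,g^{e-1})$ to $(a,b)$ makes both coordinates divisible by $M$. They remain $O(g^e)$. The result is therefore a sum of $O(1)$ of the vectors in (8) and their negatives. This proves the claim.

*Step 2: $B$ is almost determined by ends and charge.* Give the pairs the uniform probability measure, and let $f$ be the indicator function of $B$. For $\nu=1,2$, partition the pairs according to their four ends $e_\nu$ and their charge, both taken at level $t_\nu$. Let $\Pi_\nu$ be the operator that averages over the cells of this partition.

The cells with unsafe ends have total measure $O(\epsilon)$. By (S1), every other cell has $\gg g^{12\lambda}$ points. Since $t_\nu+\bar t_\nu=m+d$ is odd, any two points of such a cell differ, at level $t_\nu$, by one of the $O(g^{12\lambda})$ vectors (10). Therefore (9) gives
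$$\|f-\Pi_\nu f\|_2^2=\frac1{G^2}\sum_{\text{cells }D}\frac1{2|D|}\sum_{\omega,\omega'\in D}|f(\omega)-f(\omega')|\ll\eta\delta .$$
Since $\|f\|_2^2=\delta$, it follows that
$$\langle\Pi_1f,\Pi_2f\rangle=\delta+O(\sqrt\eta\,\delta).\tag{11}$$

*Step 3: the two sets of ends are almost independent.* Consider one coordinate of a uniformly random pair. Its two relevant times are $\tau$ and $\tau+4\lambda$, for some $\tau$. Let $x$ be the state at time $\tau$, which is uniform, and let $z=F_{\tau,\tau+d}(x)$. The ends at the two times are $(x[0],x[7])$ and $(x[4],z[3])$.

Outside $O(d)$ states, (3) holds with $R=0$ and with carries in $\{0,1\}$. In the subtraction $P^*\equiv H_\tau-x^*-b_{\tau+d}$, the pieces of $x$ are processed in the order $7,6,\dots,0$. The borrow leaving $x[4]$ is determined by $x[4]$, unless $x[4]$ takes one particular value. Outside that event, $P[2]$ and $P[3]$ are functions of $x[2],x[3],x[4]$, and $P[2]$ depends bijectively on $x[2]$.

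In the subtraction $z\equiv L_{\tau+d}-P-c_\tau$, the borrow leaving $P[2]$ is determined by $P[2]$, unless $P[2]$ takes one particular value. Thus, outside an event of probability $O(\epsilon)$, the ends $(x[4],z[3])$ are a function of $x[2],x[3],x[4]$ alone.

By (S1), the unused piece $x[1]$ makes $\chi_\tau(x)$ almost uniform, given the other pieces. The two coordinates of the pair are independent. Hence the joint law of $(e_1,e_2,\text{charge})$ is within $O(\epsilon)$, in total variation, of a law in which the three are independent and the charge is uniform.

Now $\Pi_\nu f$ is a $[0,1]$-valued function of $e_\nu$ and the charge. Its mean over the pairs of charge $a$ is $M\delta\,[a=\kappa]+O(\epsilon)$. Therefore
$$\langle\Pi_1f,\Pi_2f\rangle=M\delta^2+O(\epsilon)\le\bigl(\tfrac34+O(\sqrt\epsilon)\bigr)\delta .$$
This contradicts (11) if $\eta$ is small enough and $d$ is large. ∎

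**Lemma 9.** *There is a positive integer $T\ll d\log d$, depending only on $g$ and $d$, with the following property. If $i$ and $i+T$ are levels, and a set of pairs of one charge at level $i$ has density at least $6g^{-h}$, then its successors at level $i+T$ have density at least $2/(3M)$.*

*Proof.* An application of Lemma 7 preserves the hypothesis $\delta\ge6g^{-h}$. It replaces $\log(1/\delta)$ by at most $(1-\theta)\log(1/\delta)+O(\log d)$. Initially $\log(1/\delta)\ll d$. So after $O(\log d)$ applications the density is at least $d^{-O(1)}$, which exceeds $\sqrt\epsilon$.

Now apply Lemma 8 a further $O(\log d)$ times. Whenever the density exceeds $3/(4M)$, first pass to a subset with density in $[2/(3M),3/(4M)]$. Both numbers of applications can be fixed in terms of $g$ and $d$. ∎

### 5.3 Meeting in the middle

Put
$$i_0=\frac{m-d-1}2,\qquad s=i_0-2T-2d .$$
Then $\bar\imath_0=i_0+2d+1$ and $\bar s=(m+7d+1)/2+2T$. Assume from now on that
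$$s\ge3d,\qquad\bar s\le u.\tag{12}$$

**Proposition 10.** *Let $x_0$ be any forward regular state at time $s$. There is a path from $(s,x_0)$ to a closing state at time $u$ whose input satisfies $r_k=r_{m-1-k}$ for $s\le k<m-s$, and $r_k=0$ for $k\ge m-s$.*

*Proof.* We construct two large sets of pairs at level $t=i_0-T$.

*The outer set.* Only $o(K)$ states fail to be backward regular. By (5), there are therefore $\gg K$ accepting, backward regular states $y$ at time $\bar s$ for which $(x_0,y)$ has one and the same charge $\kappa$.

For each such $y$ and all but $o(G)$ blocks $R$, Lemma 6 gives a successor $(x^+,y^+)$ at level $s+2d$. By the relations $\approx$ in that lemma, $x^+$ determines $R$ up to $d^{O(1)}$ possibilities. Then $(R,y^+)$ determines $y$ up to $d^{O(1)}$ possibilities. These successors thus have density at least $d^{-O(1)}/K\ge6g^{-h}$.

By Lemma 9, their successors at level $s+2d+T=t$ form a set $B_{\rm out}$ of density at least $2/(3M)$.

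*The inner set.* Let $R=gR_0$, where $R_0$ is one of the $K$ palindromic words of length $d-1$. Used as the input block starting at time $i_0$, it places $R_0$ symmetrically about position $(m-1)/2$.

For each such $R$ and all but $o(G)$ states $x$, Lemma 6(a) followed by one step of Lemma 4 gives a path from $(i_0,x)$ to some $(\bar\imath_0,y)$, with input $R$ followed by zeros. By (6), the pair $(x,y)$ has charge $2\chi_{i_0}(x)-g^{i_0}R$.

We have $R_0\equiv2U+\rho g^{d/2-1}\pmod M$, where $U\in[0,K/g)$ is formed by the digits below the centre of $R_0$ and $\rho$ is its central digit. The subgroup of multiples of $2$ in $\mathbb Z/M\mathbb Z$ has index at most two, and the choices $\rho=0,1$ cover its cosets. So $R_0$ lies in any prescribed class modulo $M$ for $\gg K$ choices.

Thus $\gg GK$ choices of $(x,R)$ give a pair of charge $\kappa$. Each pair $(x,y)$ arises from at most $d^{O(1)}$ choices, so these pairs have density at least $d^{-O(1)}/K\ge6g^{-h}$.

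Regard the swapped pairs $(y,x)$ as pairs at level $\bar\imath_0$. Apply Lemma 9 to reach level $\bar\imath_0+T=\bar t$, and swap the coordinates back. We obtain a set $B_{\rm in}$ of pairs at level $t$, of charge $\kappa$ and density at least $2/(3M)$. For every $(X,Y)\in B_{\rm in}$ there is a path from $(t,X)$ to $(\bar t,Y)$ whose input, extended by zeros, is symmetric under $k\mapsto m-1-k$.

*Conclusion.* Both $B_{\rm out}$ and $B_{\rm in}$ lie in the class of charge $\kappa$, which has density $1/M+o(1)$ by (S1). Hence they share a pair $(X,Y)$. Concatenate the paths
$$(s,x_0)\to(t,X)\to(\bar t,Y)\to(\bar s,\text{an accepting state})\to(u,\text{a closing state}).$$
The resulting input has the required form. ∎

## 6. Proof of Theorem 1

### Choice of lengths

Let $N$ have $n_0$ digits, and write $N=ag^{n_0-1}+e$ with $1\le a<g$ and $0\le e<g^{n_0-1}$. Let $d_0$ be the least multiple of $8$ with $g^{d_0}\ge n_0^4$.

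- If $e\ge2g^{n_0-d_0-8}$, take $d=d_0+8$ and $n=n_0$.
- Otherwise take $d=d_0$, with $n=n_0$ if $a\ge2$ and $n=n_0-1$ if $a=1$. In this case $e<g^{n-d-1}$.

In either case, all integers in the interval
$$[\,N-2g^{n-d},\ N-g^{n-d-1}\,]\tag{13}$$
have exactly $n$ digits and the same leading digit. Call this digit $p_0$.

Choose a nonzero digit $q_0$ with $N-p_0-q_0\not\equiv0\pmod g$. This is possible for $g\ge3$, and for $g=2$ because $N$ is odd.

We have $K\ge n^2$, $d\asymp\log\log N$ and $T\ll\mathcal L$. If $C$ is large enough, the hypothesis on $m$ therefore implies (12) and $n-m\ge2d$.

### The outer digits

**Lemma 11.** *There are at least $g^{s-3}/2$ words $(\rho_0,\dots,\rho_{s-1})$ with $\rho_0\ne0$ that have the following property. For*
$$A=N-\sum_{k<s}\rho_k\,(g^k+g^{m-1-k}),$$
*equations (1) and (2) for $0\le k<s$ have a zero-input solution satisfying (4), whose state at time $s$ is forward regular and whose carries $c_s,b_s$ are standard.*

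*Proof.* Choose digits $q_1,q_2$ so that $N_1=N-\sum_{k\le2}q_kg^{n-d-1-k}$ has the digit $g-1$ in positions $n-d-2$ and $n-d-3$. For $k\le d$, let $p_k$ be the digit of $N_1$ in position $n-1-k$. By (13), this agrees with the earlier definition of $p_0$.

Choose $q_3,\dots,q_{s-1}$ independently and uniformly. Define the remaining $p_k$ and all the $\rho_k$ recursively, as follows. Put
$$Y_k=N-\sum_{j<k}\bigl(q_jg^{n-d-1-j}+\rho_jg^{m-1-j}\bigr).$$
For $d<k<s$, let $p_k$ be the digit of $Y_k$ in position $n-1-k$. For every $k<s$, let $\rho_k$ be the digit for which
$$\sum_{j\le k}(p_j+q_j+\rho_j)g^j\equiv N\pmod{g^{k+1}}.\tag{14}$$

Then $\rho_0\ne0$. For $k\ge3$, both $Y_k$ and $p_k$ depend only on $q_0,\dots,q_{k-1}$. Hence different choices of $(q_3,\dots,q_{s-1})$ give different words $\rho$. It suffices to show that at least half of the choices work.

Let $Q=\sum_{k<s}q_kg^{n-d-1-k}$ and $Y=A-Q$. Then $Y$ lies in the interval (13). For $3\le j\le s-d/2$, let *window $j$* be the $d/2$ digits of $Y$ in positions $n-3d/2-j,\dots,n-d-1-j$. We have
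$$Y=Y_j-Vg^{n-3d/2-j}-\Delta,\qquad 0\le\Delta<g^{n-3d/2-j}+g^{m-j}\le2g^{n-3d/2-j},$$
where $V$ is formed by the digits $q_j,\dots,q_{j+d/2-1}$. This $V$ is uniform on $[0,K)$ and independent of $Y_j$. So the probability that window $j$ consists entirely of zeros, or entirely of digits $g-1$, is at most $6/K$. Since $K\ge n^2$, with probability at least $1/2$ no window is of either kind. Fix such a choice.

*First, $p_k$ is the digit of $Y$ in position $n-1-k$ for every $k<s$.* For $k\le d$, this follows from $0\le N_1-Y<2g^{n-d-3}$ and the choice of $q_1,q_2$. For $k>d$ we have $0\le Y_k-Y<2g^{n-d-k}$. A discrepancy would force all digits of $Y$ in positions $n-d-k+1,\dots,n-2-k$ to equal $g-1$. These positions contain window $k-1-d/2$, so this is impossible.

*The upper columns.* The top $s$ columns of the addition $Y+Q=A$ now give (2), with $b_0=\lfloor A/g^n\rfloor$. Let $x_0$ be the state at time $s$. Since $Q\bmod g^{n-s}=x_0^*\,g^{n-s-d}$, we have $b_s=[x_0^*>H_s]$. Moreover, window $s-d/2$ has the value $(H_s-x_0^*)\bmod K$. This is nonzero and $K$ divides $g^h$, so $x_0$ is forward regular.

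*The lower columns.* By (14), $\sum_{k<s}(p_k+q_k)g^k\equiv A\pmod{g^s}$. This gives (1) with zero input and $c_0=0$. The last carry is
$$c_s=\Bigl[\,\sum_{k<s}q_kg^k>A\bmod g^s\Bigr],$$
which is standard unless $x_0=L_s$. In that case $p_{s-d},\dots,p_{s-1}$ would all be $0$ or all be $g-1$. These digits of $Y$ contain window $s-2d$, so this is impossible. ∎

### Completion of the proof

Take any word $\rho$ from Lemma 11, with its associated integer $A$. Proposition 10 extends the solution from time $s$ to a closing state at time $u$, using an input $(r_k)$ that is symmetric on $[s,m-s)$ and zero elsewhere. Put
$$r=\sum_{k<s}\rho_k\,(g^k+g^{m-1-k})+\sum_{s\le k<m-s}r_kg^k .$$
This is a palindrome with exactly $m$ digits. By Lemma 5, $N-r=A-\sum r_kg^k$ is a sum of two positive palindromes.

Different words $\rho$ give different palindromes $r$. Their number is at least $g^{s-3}/2=g^{m/2-O(\mathcal L)}$, which proves Theorem 1. ∎

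## References

[1] W. D. Banks, *Every natural number is the sum of forty-nine palindromes*, Integers 16 (2016), Paper A3. arXiv:1508.04721.

[2] J. Cilleruelo, *On Sidon sets and asymptotic bases*, Proc. London Math. Soc. 111 (2015), 1206–1230.

[3] J. Cilleruelo, F. Luca and L. Baxter, *Every positive integer is a sum of three palindromes*, Math. Comp. 87 (2018), 3023–3055. arXiv:1602.06208.

[4] G. Petridis, *New proofs of Plünnecke-type estimates for product sets in groups*, Combinatorica 32 (2012), 721–733. arXiv:1101.3507.

[5] A. Rajasekaran, J. Shallit and T. Smith, *Sums of palindromes: an approach via automata*, arXiv:1706.10206.

[6] D. Zakharov, *Most integers are not a sum of two palindromes*, Math. Proc. Cambridge Philos. Soc. (2024). arXiv:2402.10808.
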